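\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hR}{\widehat{\mathbf{R}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{center}
\Large\bf On the estimation of the polynomial reach:\\ optimal convergence rates
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The polynomial reach $\bR$ of a compact set $S\subset\R^d$ is the radius at which the volume of the parallel sets of $S$ ceases to be a polynomial. Cholaquidis, Cuevas and Moreno showed that $\bR$ can be estimated consistently from points inside $S$, but gave no rate. We determine the rate. Suppose that the volume departs from its polynomial by an amount of order at least $h^\beta$ within distance $h$ of $\bR$, and put $\kappa=1/\max(1,\beta-1)$. If the data lie within Hausdorff distance $\eps$ of $S$, the minimax error is of exact order $\eps^\kappa$. It is attained by an estimator that does not depend on $\beta$ and is consistent for every compact set. For $n$ independent points from a standard distribution, the minimax rate is $n^{-\kappa/d}$ when $\beta>2$, and the same up to a factor $(\log n)^{1/d}$ when $\beta\le2$. We also obtain the minimax rate $n^{-1/d}$ for the vector of polynomial coefficients. Without a condition on the departure, no rate is possible, and no consistent estimator is an asymptotic lower bound for $\bR$. The upper bounds rest on a stability inequality for the surface area of parallel sets, valid for all compact sets. The lower bounds rest on the construction of sets whose volume function is prescribed up to a polynomial.
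\end{abstract}

\section{Introduction}

Let $S\subset\R^d$, $d\geq2$, be non-empty and compact, and let $B(S,t)$ be the set of points at distance at most $t$ from $S$. The volume function of $S$ is $V(t)=\mu(B(S,t))$, where $\mu$ is Lebesgue measure. By Steiner's formula, $V$ is a polynomial of degree $d$ when $S$ is convex. By Federer's theorem \cite[Theorem 5.6]{fed59}, it is a polynomial of degree at most $d$ on $[0,r)$ whenever each point at distance less than $r$ from $S$ has a unique nearest point in $S$. The property also holds for many sets with reentrant corners. This led Cholaquidis, Cuevas and Moreno \cite{ccm} to define the \textit{polynomial reach}
$$
\bR=\sup\{r\ge0:\ V\text{ agrees on }[0,r]\text{ with a polynomial of degree at most }d\}.
$$
When $\bR>0$ we write $P(t)=\theta_0+\theta_1t+\dots+\theta_dt^d$ for this polynomial. Its first two coefficients are the volume and the outer Minkowski content of $S$.

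The data are a finite set $\aleph_n=\{X_1,\dots,X_n\}\subset S$, at Hausdorff distance $\gamma_n=d_H(\aleph_n,S)$ from $S$. Theorem 1 of \cite{ccm} gives an estimator that converges to $\bR$ as $\gamma_n\to0$. Theorem 2 there gives an asymptotic lower bound for $\bR$ on a fixed grid, and Theorem 4 uses that bound to estimate the $\theta_j$, at the rate $(\log n/n)^{1/d}$ for full-dimensional random samples.

\medskip
\noindent\textit{The aims of this work}

We ask how fast $\bR$ can be estimated. The answer depends on the order $\beta\geq 1$ at which $V$ departs from $P$ (Definition \ref{def:order}), through the exponent
$$
\kappa=\frac{1}{\max(1,\beta-1)}.
$$
Our results are as follows.
\begin{itemize}
\item[(a)] Given only a bound $\eps_n\geq\gamma_n$, we define an estimator $\hR$ that is consistent for all compact sets and satisfies $0\le\hR-\bR\le C\eps_n^\kappa$ for sets of order $\beta$ (Theorem \ref{th:main}). No estimator has a better rate (Theorem \ref{th:lower}). For comparison, the error of the estimator in \cite{ccm} is of larger order than $\gamma_n^{1/(2\beta+1)}$ on sets of exact order $\beta$ (Remark \ref{rem:compare}).
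\item[(b)] For random samples and $\beta>2$, the minimax rate is $n^{-\kappa/d}$. For $\beta\le 2$ it lies between $n^{-1/d}$ and $(\log n/n)^{1/d}$ (Theorems \ref{th:iid} and \ref{th:lower}). The minimax rate for $(\theta_0,\dots,\theta_d)$ is $n^{-1/d}$.
\item[(c)] One estimator is both consistent and eventually a lower bound for all sets of finite order (Corollary \ref{cor:below}). This is impossible if the order is unrestricted (Theorem \ref{th:imposs}).
\end{itemize}

\noindent\textit{Some notation and preliminary facts}

We write $d_Y$ for the distance to a set $Y$, $\mathring Y$ for its interior, and $V_Y(t)=\mu(B(Y,t))$. The balls $B(x,r)$ are closed, $\omega_d=\mu(B(0,1))$, and $x_+=\max(x,0)$. The space of polynomials of degree at most $k$ is $\Pi_k$, and $\|q\|$ is the largest absolute value of a coefficient of $q$.

We use the following theorem of Kneser and Stach\'o \cite{kne51,st76}. For each non-empty compact $Y$ there is a non-increasing function $\alpha_Y\ge0$ on $(0,\infty)$ such that
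\begin{equation}\label{stacho}
V_Y(t)=V_Y(0)+\int_0^tr^{d-1}\alpha_Y(r)\,dr,\qquad\text{and hence}\qquad \alpha_Y(t)\le d\,V_Y(t)/t^d .
\end{equation}
We take $\alpha_Y$ right-continuous, so that the right derivative of $V_Y$ is $V_Y'(t)=t^{d-1}\alpha_Y(t)$. For all but countably many $t$, this is the surface area of $B(Y,t)$; see \cite{rw10}. We write $V,\alpha$ when $Y=S$, and $V_n,\alpha_n$ when $Y=\aleph_n$.

\medskip
\noindent\textit{Organization of the paper}

Section \ref{sec:back} reviews earlier work and defines the models. The polynomial reach is estimated in Section \ref{sec:reach}, and the coefficients in Section \ref{sec:coef}. Section \ref{sec:opt} proves optimality, and Section \ref{sec:conc} lists what remains open. Four lemmas are proved in the appendices.

\section{Some background and motivation. The order of departure}\label{sec:back}

Three lines of earlier work are relevant.
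\begin{itemize}
\item[A)] \textit{Polynomial volume as a statistical assumption.} This approach appears in \cite{berr,cuepat18}, and the estimation of $\bR$ was introduced in \cite{ccm}. More recently, Cholaquidis \cite{cho26} gave a geometric condition in the plane that bounds $\bR$ from below, together with examples where $\bR=0$. We know of no earlier convergence rate or minimax lower bound for $\bR$.
\item[B)] \textit{Estimation of Federer's reach.} Minimax rates for smooth manifolds are studied in \cite{aam19,ber22,abl23}, and a consistent estimator for general sets of positive reach is given in \cite{cfm23}. The polynomial reach behaves differently, because the non-polynomial contributions of distant parts of $S$ can cancel. Such cancellations produce our lower bound when $\beta>2$.
\item[C)] \textit{Stability of geometric functionals.} Boundary measures are stable with exponent $1/2$ under Hausdorff perturbations \cite{ccsm10}. Under a positive $\mu$-reach assumption, Cohen-Steiner and Commaret \cite{csc} estimate the intrinsic volumes of a small parallel set at a linear rate, using persistent homology. Lemma \ref{lem:inter} below concerns only the total surface area, but it is linear and needs no regularity. This matters here, since parts of $B(S,t)$ often collide exactly at $t=\bR$.
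\end{itemize}

The difficulty of locating $\bR$ depends on how quickly $V$ leaves $P$. If $0<\bR<\infty$, put
$$
D(h)=\max_{\bR\le t\le\bR+h}|V(t)-P(t)| .
$$

\begin{definition}\label{def:order}
Let $M\ge1$ and $\beta\ge1$. We denote by $\mathcal S(M)$ the class of compact sets $S\subset B(0,M)$ with $\bR\ge1/M$. The subclass $\mathcal S_\beta(M)$ consists of those for which also $\bR\le M$ and
$$
D(h)\ge h^\beta/M\qquad\text{for }0\le h\le1/M .
$$
A set has order $\beta$ if it belongs to $\mathcal S_\beta(M)$ for some $M$. We denote by $\mathcal P(M)$ and $\mathcal P_\beta(M)$ the classes of distributions $\nu$ whose support $S$ belongs to $\mathcal S(M)$ and $\mathcal S_\beta(M)$, respectively, and which satisfy the standardness condition
\begin{equation}\label{standard}
\nu(B(x,r))\ge r^d/M\qquad\text{for }x\in S,\ 0<r\le1/M .
\end{equation}
\end{definition}

These classes increase with $\beta$ and with $M$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,M,\beta$ and may change from line to line. The thresholds implicit in ``small $\eps$'' and ``large $n$'' have the same dependence in statements about these classes.

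For example, $D(h)\asymp h^\beta$ with $\beta=1$ for two disjoint squares with parallel facing sides, $\beta=2$ for a square frame, $\beta=(d+1)/2$ for two disjoint balls, and $\beta=d$ for a spherical shell.

\begin{remark}\label{rem:semi}
Every compact semialgebraic set with $0<\bR<\infty$ has finite order. Indeed, by \cite{clr}, the finite volumes of the fibres of a globally subanalytic family are given by a polynomial in globally subanalytic functions of the parameter and their logarithms. Apply this to $B(S,t)$. For small $h>0$, it follows that $(V-P)(\bR+h)$ is a finite sum $\sum_jg_j(h)(\log h)^j$, where the $g_j$ are convergent Puiseux series. By the definition of $\bR$ the sum is not identically zero, so its leading term bounds it below, in absolute value, by a power of $h$.
\end{remark}

\section{Estimation of the polynomial reach}\label{sec:reach}

Away from $t=0$ we have $|V_n-V|=O(\gamma_n)$, which suggests the rate $\gamma_n^{1/\beta}$. We do better by showing that the \emph{derivative} $V'$ is also determined to within $O(\gamma_n)$, up to a shift of the argument by $\gamma_n$. This is the content of the first of two lemmas, both proved in Appendix \ref{app:A}.

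\begin{lemma}\label{lem:inter}
Let $S$ be compact, and let $\aleph_n\subset S$ be finite with $\gamma_n\le\eps$. Then, for all $t>\eps$,
$$
\Big(1-\frac\eps t\Big)^{d-1}\alpha(t)\ \le\ \alpha_n(t)\ \le\ \alpha(t-\eps).
$$
\end{lemma}

Now let $X_1,X_2,\dots$ be iid with distribution $\nu\in\mathcal P(M)$. By \eqref{standard},
\begin{equation}\label{standard2}
\nu(\mathring B(x,r))\ge cr^d\qquad\text{for }x\in S,\ 0<r\le3M .
\end{equation}
Covering $S$ by $C\eps^{-d}$ balls of radius $\eps/2$ centred in $S$ gives the usual bound $\Pb(\gamma_n>\eps)\le C\eps^{-d}e^{-cn\eps^d}$ for $\eps\le 1$; see \cite{cue04}. We may therefore fix $C_0=C_0(d,M)$ so that, for large $n$,
\begin{equation}\label{epsn}
\eps_n=C_0(\log n/n)^{1/d}\quad\text{satisfies}\quad \Pb(\gamma_n>\eps_n)\le\Pb(\gamma_{\lceil n/2\rceil}>\eps_n)\le n^{-2}.
\end{equation}
The second lemma will be used to remove the logarithm from the final rate.

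\begin{lemma}\label{lem:L1}
Let $\nu\in\mathcal P(M)$, and let $\eps_n$ be as in \eqref{epsn}. For large $n$ and all $1/(4M)\le s\le t\le M+1$,
$$
\E\int_s^t|V_n'-V'|\le Cn^{-1/d}\big(t-s+\eps_n+\alpha(s-\eps_n)-\alpha(t+\eps_n)\big).
$$
\end{lemma}

\subsection{A consistent estimator and its rate}

Given a tolerance $\eps=\eps_n>0$, define for $t>\eps$
$$
\underline v_n(t)=\Big(\frac t{t+\eps}\Big)^{d-1}V_n'(t+\eps),\qquad
\overline v_n(t)=\Big(\frac t{t-\eps}\Big)^{d-1}V_n'(t).
$$
The estimator is the largest radius up to which a polynomial fits between these functions:
\begin{equation}\label{def:hR}
\hR=\sup\{r\ge\eps:\ \text{some }q\in\Pi_{d-1}\text{ satisfies }\underline v_n\le q\le\overline v_n\text{ on }(\eps,r)\}.
\end{equation}
The constraints are linear in the $d$ coefficients of $q$. For $\eps<r<\hR$, the sets of admissible $q$ are non-empty, compact, convex and nested. Hence some polynomial is admissible on all of $(\eps,\hR)$. We let $\widehat q$ be the one whose coefficient vector has least Euclidean norm.

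\begin{theorem}\label{th:main}
Let $S\subset\R^d$ be compact, and let $\aleph_n\subset S$ be finite sets with $\gamma_n\le\eps_n$.
\begin{itemize}
\item[(i)] We have $\hR\ge\bR$. If $\eps_n\to0$, then $\hR\to\bR$ in $[0,\infty]$.
\item[(ii)] If $S\in\mathcal S(M)$ and $\eps_n$ is small, then for some $C_1=C_1(d,M)$,
$$
\|\widehat q-P'\|\le C_1\eps_n\quad\text{and}\quad |V'(t)-P'(t)|\le C_1\eps_n\ \text{ for }0<t<\min(\hR-\eps_n,M+1).
$$
\item[(iii)] If $S\in\mathcal S_\beta(M)$ and $\eps_n$ is small, then
$$
0\le\hR-\bR\le C\eps_n^{\kappa}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Write $\eps=\eps_n$. Each of the following four inequalities is an instance of Lemma \ref{lem:inter}:
$$
\Big(\frac t{t+\eps}\Big)^{2d-2}V'(t+\eps)\le\underline v_n(t)\le V'(t)\le\overline v_n(t)\le\Big(\frac t{t-\eps}\Big)^{2d-2}V'(t-\eps),\qquad t>\eps .
$$
If $\bR>\eps$, the two inner inequalities show that $P'$ is admissible on $(\eps,\bR)$. Since also $\hR\ge\eps$, we always have $\hR\ge\bR$. The two outer inequalities give
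\begin{equation}\label{sandwich}
\Big(\frac t{t+\eps}\Big)^{2d-2}V'(t+\eps)\le\widehat q(t)\le\Big(\frac t{t-\eps}\Big)^{2d-2}V'(t-\eps),\qquad\eps<t<\hR .
\end{equation}

(i) Suppose that $\hR>r>\bR$ along a subsequence. By \eqref{sandwich}, along it $\widehat q(t)\to V'(t)$ at every continuity point of $\alpha$ in $(0,r)$. Convergence at $d$ distinct points forces $\widehat q$ to converge to some $q\in\Pi_{d-1}$. Thus $V'=q$ almost everywhere on $(0,r)$. By \eqref{stacho}, $V$ agrees on $[0,r]$ with an element of $\Pi_d$, contradicting $r>\bR$.

(ii) Since $0\le P\le\omega_d(M+1)^d$ on $[0,1/M]$, equivalence of norms on $\Pi_d$ gives $\|P\|\le C$. Let
$$
J=[1/(4M),1/(2M)]
$$
and assume $\eps\le1/(8M)$. For $t\in J$ we have $V'(t\pm\eps)=P'(t\pm\eps)$, so \eqref{sandwich} gives $|\widehat q-P'|\le C\eps$ on $J$. Hence $\|\widehat q-P'\|\le C\eps$.

For $t<\bR$ we have $V'(t)=P'(t)$. For $\bR\le t<\min(\hR-\eps,M+1)$, use the left inequality of \eqref{sandwich} at $t-\eps$ and the right one at $t+\eps$. This gives
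$$
\Big(\frac{t}{t+\eps}\Big)^{2d-2}\widehat q(t+\eps)\le V'(t)\le\Big(\frac t{t-\eps}\Big)^{2d-2}\widehat q(t-\eps).
$$
Both ends are within $C\eps$ of $P'(t)$.

(iii) Let $h=\min(\hR-\eps-\bR,1/M)$. If $h\le0$, then $\hR-\bR\le\eps\le\eps^\kappa$. Otherwise, (ii) gives
$$
h^{\max(\beta,2)}/M\le h^\beta/M\le D(h)\le C_1\eps h ,
$$
so $h\le(MC_1\eps)^\kappa$. For small $\eps$ this is less than $1/M$. Therefore $\hR-\bR=\eps+h\le C\eps^\kappa$.
\end{proof}

\begin{remark}\label{rem:compare}
The estimator of \cite[Theorem 1]{ccm} is $\tilde\bR=\inf\{t:G_n(t)>\eta_n\}$. Here $G_n(t)$ is the $L^2[0,t]$ distance from $V_n$ to $\Pi_d$, and the threshold $\eta_n\to0$ must satisfy $\gamma_n^{1/2}=o(\eta_n)$. Any such threshold eventually yields a valid tolerance $\eps_n=\eta_n^2$, so \eqref{def:hR} needs no additional information.

Suppose that $D(h)\asymp h^\beta$. Then $V$ is Lipschitz on bounded intervals, and $V(t-\gamma_n)\le V_n(t)\le V(t)$ for $t\geq\gamma_n$. For small $h$ and $t\le\bR+h$ it follows that
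$$
G_n(t)\le\|V_n-P\|_{L^2[0,\bR+h]}\le C\gamma_n^{1/2}+Ch^{\beta+1/2},
$$
with $C$ depending on $S$. Hence eventually $\tilde\bR-\bR\ge c\eta_n^{2/(2\beta+1)}$, which is of larger order than $\gamma_n^{1/(2\beta+1)}$. For the two squares and the frame considered in \cite{ccm}, Theorem \ref{th:main} raises the exponent from $1/3$ and $1/5$, respectively, to $1$.
\end{remark}

\subsection{Estimating the polynomial reach from below}

The algorithm of \cite[Theorem 2]{ccm} finds a grid point below $\bR$. It relies on two auxiliary hypotheses and on a polynomial degree whose correct choice depends on $S$. Part (i) below dispenses with these. Part (ii) also dispenses with the grid, and applies to the semialgebraic sets of Remark \ref{rem:semi}.

\begin{corollary}\label{cor:below}
Let $S$ be compact and $\gamma_n\le\eps_n\to0$.
\begin{itemize}
\item[(i)] For any grid $0=r_0<\dots<r_k$, eventually $\max\{r_i:r_i\le\hR\}=\max\{r_i:r_i\le\bR\}$.
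\item[(ii)] If $S$ has finite order, then $\hR-1/\log(1/\eps_n)$ converges to $\bR$ and is eventually smaller than $\bR$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from $\bR\le\hR\to\bR$. Part (ii) follows from Theorem \ref{th:main}(iii), since $\eps^\kappa\log(1/\eps)\to0$.
\end{proof}

\subsection{The case of random samples}

Take $\eps_n$ as in \eqref{epsn}. When $\beta>2$ we refine $\hR$ in a second step. Let $\widetilde q$ be the $L^2(J)$ projection of $V_n'$ onto $\Pi_{d-1}$. Given $K\ge1$, put
$$
H=Kn^{-\kappa/d},\qquad b_n=\min(\hR,M+1)-3\eps_n .
$$
Call $r\ge1/(2M)$ \emph{accepted} if
\begin{equation}\label{accept}
\int_r^{r+h}|V_n'-\widetilde q|\ge\frac{h^\beta}{2M}\qquad\text{for all $h$ with }H\le h\le b_n-r .
\end{equation}
The condition is vacuous when $r>b_n-H$. Let $\check\bR$ be the infimum of the accepted values.

\begin{theorem}\label{th:iid}
Let $\aleph_n$ be an iid sample from $\nu\in\mathcal P_\beta(M)$, with $n$ large.
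\begin{itemize}
\item[(i)] With probability at least $1-n^{-2}$, we have $0\le\hR-\bR\le C(\log n/n)^{\kappa/d}$. In particular, this holds eventually with probability one.
\item[(ii)] If $\beta>2$, then for every $K\ge1$,
$$
\Pb\big(\bR-2Kn^{-\kappa/d}\le\check\bR\le\bR\big)\ge1-CK^{1-\beta}-n^{-2}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{th:main}, \eqref{epsn} and the Borel--Cantelli lemma.

For (ii), note that $\kappa<1$, so $H\ge3\eps_n$ for large $n$. The coefficients of $\widetilde q-P'$ are integrals over $J$ of $V_n'-V'$ against fixed polynomials. Thus Lemma \ref{lem:L1} and \eqref{stacho} give $\E\|\widetilde q-P'\|\le Cn^{-1/d}$.

Let $r^*$ be the largest $r\le M+1$ such that $|V'-P'|\le C_1\eps_n$ on $(0,r)$. This number is not random. For $h\ge H$, put
$$
I_h=[\bR-h,\bR+h]\cap[1/(2M),r^*-2\eps_n],\qquad
\Delta(h)=\int_{I_h}\big(|V_n'-V'|+|\widetilde q-P'|\big).
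$$
On $[1/(4M),r^*)$, the function $\alpha$ is within $C\eps_n$ of the $C$-Lipschitz function $t^{1-d}P'(t)$. If $I_h=[s,t]$, it follows that $\alpha(s-\eps_n)-\alpha(t+\eps_n)\le Ch$. Lemma \ref{lem:L1} then gives $\E\Delta(h)\le Cn^{-1/d}h$.

Let $a=2^{-\beta}/(2M)$. By Markov's inequality,
$$
\Pb\big(\Delta(2^{j+1}H)\ge a(2^jH)^\beta\text{ for some }j\ge0\big)\le Cn^{-1/d}\sum_{j\ge0}(2^jH)^{1-\beta}\le CK^{1-\beta}.
$$
Since $\Delta$ is non-decreasing, with probability at least $1-CK^{1-\beta}-n^{-2}$ we have both $\gamma_n\le\eps_n$ and $\Delta(h)<ah^\beta$ for all $h\ge H$. We work on this event. Theorem \ref{th:main} gives
$$
\bR-3\eps_n\le b_n\le\min(r^*-2\eps_n,\ \bR+1/M).
$$

If $H\le h\le b_n-\bR$, then $[\bR,\bR+h]\subset I_h$, and
$$
\int_\bR^{\bR+h}|V_n'-\widetilde q|\ge D(h)-\Delta(h)\ge\frac{h^\beta}{2M}.
$$
So $\bR$ is accepted. If $1/(2M)\le r<\bR-2H$, take $h=(\bR-r)/2>H$. Then $r+h=\bR-h\le b_n$, the interval $[r,r+h]$ lies in $I_{2h}$, and $V'=P'$ on it. The integral in \eqref{accept} is therefore at most $\Delta(2h)<h^\beta/(2M)$. So $r$ is not accepted.
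\end{proof}

If $M$ is unknown, one can replace $C_0$ in \eqref{epsn} by a slowly diverging sequence, at the cost of an arbitrarily slowly growing factor in (i). If \eqref{standard} holds with $r^{d'}$ in place of $r^d$, as for lower-dimensional supports, the same covering argument gives (i) with $d'$ in place of $d$, both in $\eps_n$ and in the rate.

\section{Estimation of the polynomial coefficients}\label{sec:coef}

The motivation in \cite{ccm} for estimating $\bR$ from below was that a fit over too long an interval might spoil the coefficients. This does not happen with \eqref{def:hR}, although $\hR\ge\bR$. Put
$$
\widehat P(t)=V_n(\eps_n)+\int_0^t\widehat q .
$$
Let also $\widetilde P$ be the $L^2(J)$ projection of $V_n$ onto $\Pi_d$. This is the minimum distance estimator of \cite{cuepat18,ccm}, for which \cite{ccm} proves the almost sure rate $(\log n/n)^{1/d}$.

\begin{proposition}\label{prop:coef}
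If $S\in\mathcal S(M)$ and $\gamma_n\le\eps_n$ with $\eps_n$ small, then $\|\widehat P-P\|\le C\eps_n$. For an iid sample from $\nu\in\mathcal P(M)$, we have $\E\|\widetilde P-P\|\le Cn^{-1/d}$.
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{th:main}(ii) and $V(0)\le V_n(\eps_n)\le V(\eps_n)$.

Let $t\in J$. If $d_S(z)\le t$, then $B(z,t)$ contains a ball of radius $t-d_S(z)$ centred in $S$. By Fubini's theorem and \eqref{standard},
$$
\E|V(t)-V_n(t)|\le\int_{B(S,t)}e^{-cn(t-d_S(z))^d}dz=\theta_0e^{-cnt^d}+\int_0^te^{-cn(t-r)^d}P'(r)\,dr\le Cn^{-1/d}.
$$
The second claim follows because $\|\widetilde P-P\|\le C\int_J|V_n-V|$.
\end{proof}

\section{On the optimality of the rates}\label{sec:opt}

In this section, constants depend only on $d$ and $\beta$. We write $f\simeq g$ if $f-g$ agrees on $[0,3/2]$ with an element of $\Pi_d$.

Most of our examples are balls with holes. A \emph{cavity} is a bounded open set $O\subset\R^d$ such that every $z\notin O$ is the vertex of a closed spherical sector of radius $1$ and half-angle $\pi/4$ disjoint from $O$. For any bounded open $O$, put
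$$
A_O(t)=\mu\{z:d_{O^c}(z)>t\}.
$$
Given cavities $O_1,\dots,O_N\subset B(0,L)$, choose points $z_i$ and a radius $L'$, depending only on $N$ and $L$, so that the balls $B(z_i,L+2)$ are disjoint and lie in $B(0,L')$. The \emph{set with cavities} $O_1,\dots,O_N$ is $S=B(0,L')\setminus\bigcup_i(z_i+O_i)$. It satisfies
\begin{equation}\label{holes}
V_S(t)=\omega_d(L'+t)^d-\sum_iA_{O_i}(t)\simeq-\sum_iA_{O_i}(t).
\end{equation}
Every point of $S$ is the vertex of a sector as above contained in $S$. Hence the uniform distribution on $S$ satisfies \eqref{standard}, with $M$ depending only on $d,N,L$.

Let $\mathcal W_0(\Lambda)$ be the class of $C^2$ functions $w_0$ on $[0,3/2]$ such that $w_0''$ is Lipschitz and $\|w_0^{(j)}\|_\infty\le\Lambda$ for $0\le j\le3$. Let $\mathcal W(\Lambda)$ be the class of functions
$$
w(t)=w_0(t)+c_1(t-s_1)_+^2+c_2(t-s_2)_+^2,\qquad w_0\in\mathcal W_0(\Lambda),\quad |c_i|\le\Lambda,\quad s_i\in[1,3/2].
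$$
The next two lemmas are proved in Appendix \ref{app:B}. By the first and \eqref{holes}, every such function is a volume function up to a polynomial. The second provides a modification of volume $O(\eps^d)$ whose effect beyond $t=1$ depends on the surrounding cavity.

\begin{lemma}\label{lem:real}
For each $\Lambda$ there are $N$ and $L$, depending only on $d$ and $\Lambda$, such that every $w\in\mathcal W(\Lambda)$ satisfies $w\simeq\sum_{i=1}^NA_{O_i}$ for some cavities $O_i\subset B(0,L)$. For $w\in\mathcal W_0(\Lambda)\cap C^3$, the cavities can be chosen to depend continuously on $w$, with respect to the $C^3$ norm and the measure of the symmetric difference.
\end{lemma}

\begin{lemma}\label{lem:spike}
For all small $\eps\ge0$ there are cavities $G_\eps,G_\eps'\subset B(0,C)$ and functions $U_\eps,W_\eps$ with the following properties.
\begin{itemize}
\item[(a)] $G_0\subset G_\eps$ and $G_0'\subset G'_\eps$. Both differences lie in a ball of radius $2\eps$ whose centre is in $B(0,1)\setminus(G_\eps\cup G'_\eps)$.
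\item[(b)] $A_{G_\eps}\simeq W_\eps-U_\eps$ and $A_{G'_\eps}\simeq-U_\eps$.
\item[(c)] $U_\eps\in\mathcal W_0(C)$, and $W_0-c_1(t-1)_+^2\in\mathcal W_0(C)$ for some constant $c_1$.
\item[(d)] $W_\eps=0$ on $[0,1]$, and $(W_0-W_\eps)(1+s)\ge cs\min(s,\eps)$ for $0\le s\le c$.
\end{itemize}
\end{lemma}

\subsection{Minimax lower bounds}

\begin{theorem}\label{th:lower}
For every $d\ge2$ and $\beta\ge1$ there are $M_0$ and $c>0$ such that the following hold for $M\ge M_0$.
\begin{itemize}
\item[(i)] Let $\eps$ be small, and let $T$ be any function of a finite set, possibly depending on $\eps$. There are $S\in\mathcal S_\beta(M)$ and a finite $\aleph\subset S$ with $d_H(\aleph,S)\le\eps$ such that $|T(\aleph)-\bR|\ge c\eps^\kappa$.
\item[(ii)] Let $n$ be large, and let $T_n$ be any estimator based on $n$ iid observations. There is a uniform distribution in $\mathcal P_\beta(M)$ under which $\Pb(|T_n-\bR|\ge cn^{-\kappa/d})\ge1/4$.
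\item[(iii)] Both statements hold with $\theta_{d-1}$ in place of $\bR$ and $1$ in place of $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Le Cam's two-point method. For each small $\eps$ we construct sets $S^0,S^1$, with volumes bounded below and uniform distributions in $\mathcal P_\beta(M_0)$, such that
\begin{equation}\label{pair}
\mu(S^0\triangle S^1)\le C\eps^d,\qquad d_H(S^0\cap S^1,S^j)\le C\eps,\qquad \bR(S^0)-\bR(S^1)\ge c\eps^\kappa .
\end{equation}
A fine enough finite subset of $S^0\cap S^1$ is then within $2C\eps$ of both sets, which gives (i) after rescaling $\eps$. The laws of the two uniform $n$-samples are within $Cn\eps^d$ in total variation. Taking $\eps$ to be a small multiple of $n^{-1/d}$ makes this at most $1/2$. The two error probabilities of any test between them then sum to at least $1/2$, which gives (ii).

\smallskip
\textit{The case $\beta\le2$.} It suffices to construct sets of order $1$. Write $z=(x,y)\in\R\times\R^{d-1}$, and let $\Gamma=\{x\le-|y|\}$. Let $\Omega$ be the set of unit vectors at angle at most $\pi/6$ from $e_1=(1,0)$. For $j=0,1$, put $S^j=K_j\cup Z$, where
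\begin{gather*}
K_j=\{z\in2\eps e_1+\Gamma:\ x\ge-1,\ \langle z,u\rangle\le j\eps\text{ for all }u\in\Omega\},\\
Z=\{ru:\ 2\le r\le3,\ u\in\Omega\}.
\end{gather*}
For $v\in\Gamma$ and $u\in\Omega$ we have $\langle v,u\rangle\le-|v|\sin(\pi/12)$. Hence the constraints involving $\Omega$ only remove points of $B(0,C\eps)$. Moreover $K_0\subset K_1$ and $B(0,j\eps)\subset K_j$. This proves the first two bounds in \eqref{pair}. Each $K_j$ is convex, uniformly bounded and contains a fixed ball, and $Z$ is the closure of a fixed Lipschitz domain. So \eqref{standard} holds uniformly in $\eps$.

If $d_Z(z)<2$, then $\max_{u\in\Omega}\langle z,u\rangle$ is positive. The maximizer is unique, since the normalized midpoint of two maximizers would give a larger value. It follows that $z$ has a unique nearest point in $Z$. By the theorems of Steiner and Federer, $V_{K_j}+V_Z$ is a polynomial of degree at most $d$ on $[0,2)$.

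The distance between $K_j$ and $Z$ is $2-j\eps$, so their parallel sets are disjoint for $t<R_j:=1-j\eps/2$. For $t=R_j+s$ with $0\le s\le1/2$, their intersection contains $\{ru:u\in\Omega,\ 2-t\le r\le t+j\eps\}$, which has volume at least $cs$. Therefore $\bR(S^j)=R_j$ and $D(s)\ge cs$. This completes \eqref{pair}.

The same pair proves (iii), for every $\beta$. In Steiner's formula, the coefficient of $t^{d-1}$ is the integral of the support function over the unit sphere. The support function of $K_1$ is at least that of $K_0$, and exceeds it by $\eps$ on $\Omega$. Hence the two values of $\theta_{d-1}$ differ by at least $c\eps$.

\smallskip
\textit{The case $\beta>2$.} Let $h=\eps^\kappa$, with $\eps$ small enough that $h\le1/4$. By Lemmas \ref{lem:real} and \ref{lem:spike}(c), there are cavities $O_1,\dots,O_N$, whose number and size are bounded independently of $\eps$, such that
$$
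\sum_iA_{O_i}\simeq U_0+U_\eps-W_0-(t-1-h)_+^2 .
$$
Let $S^0$ be the set with cavities $G_0,G'_\eps,O_1,\dots,O_N$. Let $S^1$ be the set with cavities $G_\eps,G'_0,O_1,\dots,O_N$, in the same positions. Lemma \ref{lem:spike}(a) gives the first two bounds in \eqref{pair}. By \eqref{holes} and Lemma \ref{lem:spike}(b),
$$
V_{S^0}\simeq(t-1-h)_+^2,\qquad V_{S^1}\simeq(t-1-h)_+^2+W_0-W_\eps .
$$
Thus $\bR(S^0)=1+h$, and for this set $D(s)=s^2\ge s^\beta$ when $s\le1/4$. By Lemma \ref{lem:spike}(d), $\bR(S^1)=1$, and for this set
$$
D(s)\ge cs\min(s,\eps)+(s-h)_+^2,\qquad0\le s\le c .
$$
If $s\le2h$, then $\eps=h^{\beta-1}\ge(s/2)^{\beta-1}$ and $s\geq s^{\beta-1}$, so the first term is at least $cs^\beta$. If $s\ge2h$, the second term is at least $s^2/4\ge s^\beta/4$. Both uniform distributions therefore belong to $\mathcal P_\beta(M_0)$ for some $M_0$ independent of $\eps$, and \eqref{pair} holds.
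\end{proof}

\subsection{On the assumption of finite order}

The next result shows that some condition on the departure is needed both for a rate and for Corollary \ref{cor:below}(ii). Its proof is a diagonal argument of the kind used for slow convergence in density estimation \cite{dev83}. For related obstructions see \cite{don88} and, for Federer's reach, \cite{cfm23}.

\begin{theorem}\label{th:imposs}
Let $M$ be large enough, depending on $d$, and let $\mathcal U$ be the class of uniform distributions in $\mathcal P(M)$ with $1\le\bR\le3/2$. Suppose that $T_n\to\bR$ in probability under every $\nu\in\mathcal U$. Then, for every sequence $a_n\to0$, there is $\nu\in\mathcal U$ under which
$$
\limsup_{n\to\infty}\Pb(T_n>\bR+a_n)=1 .
$$
\end{theorem}

\begin{proof}
Let $r_j=1+2^{-j-1}$ for $j\ge1$. Given $0<\eta_j\le2^{-j}$, put
$$
w_k(t)=\sum_{j\le k}\eta_j(t-r_j)_+^4,\qquad1\le k\le\infty .
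$$
These functions lie in $\mathcal W_0(24)\cap C^3$. Lemma \ref{lem:real}, applied to $-w_k$, gives sets $S_k$ with $V_{S_k}\simeq w_k$. Thus $\bR(S_k)=r_k>1$ for finite $k$, while $\bR(S_\infty)=1$. The uniform distribution $\nu_k$ on $S_k$ belongs to $\mathcal U$.

We choose the $\eta_j$ inductively. Once $\eta_1,\dots,\eta_k$ are fixed, consistency under $\nu_k$ gives $n_k>n_{k-1}$ such that $T_{n_k}>1+a_{n_k}$ with probability at least $1-1/k$ under $\nu_k$. By the continuity in Lemma \ref{lem:real}, there is $\delta_k>0$ such that the laws of the $n_k$-samples from $\nu_k$ and $\nu_\infty$ are within $1/k$ in total variation whenever $\sum_{j>k}\eta_j\le\delta_k$. Take $\eta_{k+1}=2^{-k-1}\min(1,\delta_1,\dots,\delta_k)$. All these conditions then hold, so under $\nu_\infty$ we have $\Pb(T_{n_k}>1+a_{n_k})\ge1-2/k$ for every $k$.
\end{proof}

\section{Some conclusions}\label{sec:conc}

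Fitting a polynomial to the surface area of the parallel sets of the sample estimates the polynomial reach at the optimal rate in terms of the Hausdorff distance. The same fit estimates the coefficient vector at the optimal rate, without a preliminary lower bound for $\bR$.

Some questions remain open. For random samples and $\beta\le2$, our bounds differ by the factor $(\log n)^{1/d}$. For $\beta>2$, the estimator that removes the logarithm uses $\beta$ and $M$, and we do not know whether this can be avoided. The lower bound for the coefficients concerns $\theta_{d-1}$, so other individual coefficients may admit faster rates. Finally, we have not studied the numerical performance of the estimators.

\appendix

\section{Proofs of Lemmas \ref{lem:inter} and \ref{lem:L1}}\label{app:A}

We use polar coordinates in Voronoi cells, a classical device for proving inequalities of Kneser's type. Here the cells of one set are used to measure the parallel sets of another.

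Let $F$ be a non-empty finite set. A \emph{ray} of $F$ is a pair $(x,u)$, with $x\in F$ and $u$ a unit vector. Its length is
$$
\rho=\rho(x,u)=\sup\{r\ge0:d_F(x+ru)=r\}\in(0,\infty].
$$
Let $\sigma_F$ be the product of counting measure on $F$ and surface measure on the unit sphere. The Voronoi cells of $F$ are convex and partition $\R^d$ up to a null set. Hence, for Borel sets $E$,
\begin{equation}\label{polar}
\mu(E)=\int\!\!\int_0^\rho\ind_E(x+ru)\,r^{d-1}dr\,d\sigma_F ,\qquad\text{and in particular}\qquad\alpha_F(t)=\sigma_F(\rho>t).
\end{equation}

We claim that, for every non-empty compact $Y$ and every $t>0$,
\begin{equation}\label{ray}
\alpha_Y(t)\ge\int\ind\Big\{\sup_{0\le r<\rho}d_Y(x+ru)>t\Big\}\Big(1-\frac{d_Y(x)}t\Big)_+^{d-1}d\sigma_F .
\end{equation}
Fix $t'>t$, and consider a ray with $d_Y(x)<t$ for which the supremum exceeds $t'$. The function $\varphi(r)=d_Y(x+ru)$ is $1$-Lipschitz, and its image on $[0,\rho)$ contains $(t,t']$. Thus $\{r\in[0,\rho):t<\varphi(r)\le t'\}$ has length at least $t'-t$. On this set, $r\ge\varphi(r)-\varphi(0)>t-d_Y(x)$. Applying \eqref{polar} to $E=\{t<d_Y\le t'\}$ gives
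$$
\frac{V_Y(t')-V_Y(t)}{t'-t}\ge\int\ind\Big\{\sup_{0\le r<\rho}d_Y(x+ru)>t'\Big\}(t-d_Y(x))_+^{d-1}d\sigma_F .
$$
Letting $t'\downarrow t$ proves \eqref{ray}. Below we write $\sigma_n$ for $\sigma_{\aleph_n}$.

\begin{proof}[Proof of Lemma \ref{lem:inter}]
First take $F=\aleph_n$ and $Y=S$. Then $d_S(x)=0$, and $d_S(x+ru)\ge r-\eps$ for $r<\rho$. So \eqref{ray}, applied at $t-\eps$, gives $\alpha(t-\eps)\ge\sigma_n(\rho>t)=\alpha_n(t)$.

Next choose finite sets $F_j\subset S$, depending only on $S$, with $d_H(F_j,S)\le1/j$. Then $d_{\aleph_n}\ge d_S\ge d_{F_j}-1/j$. Let $t<t'<t''$ and $1/j<t'-t$. Taking $F=F_j$ and $Y=\aleph_n$ in \eqref{ray} gives
\begin{equation}\label{ray2}
\alpha_n(t)\ge\int\ind\{\rho>t'\}\Big(1-\frac{d_{\aleph_n}(x)}t\Big)_+^{d-1}d\sigma_{F_j}.
\end{equation}
The right side is at least $(1-\eps/t)^{d-1}\alpha_{F_j}(t')$. Since $V(r-1/j)\le V_{F_j}(r)\le V(r)$ for $r\geq 1/j$, we also have
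$$
\alpha_{F_j}(t')\int_{t'}^{t''}r^{d-1}dr\ge V_{F_j}(t'')-V_{F_j}(t')\longrightarrow V(t'')-V(t')\ge\alpha(t'')\int_{t'}^{t''}r^{d-1}dr .
$$
Hence $\liminf_j\alpha_{F_j}(t')\ge\alpha(t'')$. Let $j\to\infty$ and then $t',t''\downarrow t$, and use the right-continuity of $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L1}]
Assume $\eps_n\le1/(8M)$. By \eqref{stacho}, $\alpha$ and all the $\alpha_k$ are bounded by $C$ on $[1/(8M),\infty)$. On $[s,t]$ we have
\begin{equation}\label{split}
|V_n'-V'|\le C|\alpha_n-\alpha|=C\big[(\alpha-\alpha_n)+2(\alpha_n-\alpha)_+\big].
\end{equation}

\textit{The first term.} By \eqref{standard2}, $\E\,d_{\aleph_n}(x)\le\int_0^{2M}e^{-cnr^d}dr\le Cn^{-1/d}$ for every $x\in S$. The measure in \eqref{ray2} is not random, and $(1-v)_+^{d-1}\ge1-(d-1)v$ for $v\ge0$. Take expectations in \eqref{ray2} and pass to the limit as before. This gives $\E\alpha_n(r)\ge(1-Cn^{-1/d})\alpha(r)$ for $r\in[s,t]$, and so
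\begin{equation}\label{first}
\E\int_s^t(\alpha-\alpha_n)\le Cn^{-1/d}(t-s).
\end{equation}

\textit{The second term.} For $x\in S$, put $e(x,u,r)=r-d_S(x+ru)\in[0,r]$. For a ray of $\aleph_n$ of finite length, write $e=e(x,u,\rho)$. This is the value of $d_{\aleph_n}-d_S$ at the endpoint, so $e\le\gamma_n$.

Apply \eqref{ray} at level $r$, with $F=\aleph_n$ and $Y=S$. It counts all rays with $\rho=\infty$ and all rays with $\rho-e>r$. Thus $(\alpha_n-\alpha)_+(r)\le\sigma_n(\rho-e\le r<\rho<\infty)$. Let $I=(s,t+\eps_n]$. Integrating over $r$ on the event $\gamma_n\le\eps_n$, and using \eqref{epsn}, we get
\begin{equation}\label{second}
\E\int_s^t(\alpha_n-\alpha)_+\le\E\int e\,\ind\{\rho\in I\}\,d\sigma_n+Cn^{-2}.
\end{equation}

We bound the right side by comparison with a subsample, following the method of Clarkson and Shor \cite{cs89}. Fix $u$, and let $\tau_x(y)=\inf\{r>0:y\in\mathring B(x+ru,r)\}$, with $\inf\emptyset=\infty$. The ray $(x,u)$ of $\aleph_k$ has length $\min_{l\le k}\tau_x(X_l)$. To handle ties, attach independent uniform labels $\xi_l$ to the observations. Say that $l\notin\{i,j\}$ \emph{blocks} the pair $(i,j)$ if either
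\begin{itemize}
\item $X_l=X_i$ and $\xi_l<\xi_i$, or
\item $(\tau_{X_i}(X_l),\xi_l)$ precedes $(\tau_{X_i}(X_j),\xi_j)$ lexicographically.
\end{itemize}
The finite rays of $\aleph_k$ with direction $u$ correspond bijectively to the pairs $i,j\le k$ with $\tau_{X_i}(X_j)<\infty$ that are blocked by no $l\le k$.

Let $\tau=\tau_{X_1}(X_2)$. Let $p$ be the conditional probability that $3$ blocks $(1,2)$, given the first two observations and labels. For non-negative measurable $\psi$ and $k\ge2$, exchangeability gives
\begin{equation}\label{CS}
\E\int\psi(x,u,\rho)\ind\{\rho\in I\}\,d\sigma_k=k(k-1)\int\E\big[\psi(X_1,u,\tau)\ind\{\tau\in I\}(1-p)^{k-2}\big]du .
\end{equation}
Suppose $\tau\in I$, and write $e=e(X_1,u,\tau)$. Any observation in $\mathring B(X_1+\tau u,\tau)$ blocks $(1,2)$. This ball contains the open ball of radius $e$ about a point of $S$ nearest to its centre. So $p\ge ce^d$ by \eqref{standard2}. With $m=\lceil n/2\rceil$, it follows that
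$$
e\,(1-p)^{n-m}\le e\exp(-cne^d)\le Cn^{-1/d}.
$$
Now compare \eqref{CS} for $(k,\psi)=(n,e)$ and for $(k,\psi)=(m,1)$. We obtain
$$
\E\int e\,\ind\{\rho\in I\}\,d\sigma_n\le Cn^{-1/d}\,\E\,\sigma_m(\rho\in I)=Cn^{-1/d}\,\E\big[\alpha_m(s)-\alpha_m(t+\eps_n)\big].
$$
By Lemma \ref{lem:inter} and \eqref{epsn}, the last expectation is at most $\alpha(s-\eps_n)-\alpha(t+\eps_n)+C\eps_n+Cn^{-2}$. Combining this with \eqref{split}, \eqref{first} and \eqref{second} proves the lemma, since $n^{-2}\le n^{-1/d}\eps_n$ for large $n$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:real} and \ref{lem:spike}}\label{app:B}

Throughout this appendix, $0\le t\le3/2$.

\begin{proof}[Proof of Lemma \ref{lem:real}]
Steps 1 to 3 take place in the plane.

\textit{Step 1: an increasing second derivative.} Let $k\ge2$, and let $g$ be Lipschitz with $g(0)=0$ and $1/k\le g'\le1/2$ almost everywhere. We construct a convex open set $O$ such that $A_O''-g$ is constant.

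Let $\Psi(\phi)=2\phi+4\cot(\phi/2)$. Then $\Psi'(\phi)=-2\cot^2(\phi/2)\le-2$ on $(0,\pi/2]$. Define $\phi(t)$ by
$$
\Psi(\phi(t))=\Psi(\pi/2)+g(t).
$$
This function decreases from $\pi/2$ to some $\phi_0>1$. Its inverse $\tau$ is Lipschitz, with $-Ck\le\tau'\le-4$. Put
$$
\varrho(\phi)=\tau(\phi)-\tau'(\phi)\cot(\phi/2)\quad\text{on }[\phi_0,\pi/2],\qquad\varrho=4\quad\text{on }[0,\phi_0).
$$
Then $4\le\varrho\le Ck$ almost everywhere. Let $E_t$ be the convex body, symmetric about both axes, whose boundary in the first quadrant is the curve
\begin{equation}\label{curve}
\phi\mapsto\Big(\int_0^\phi(\varrho(v)-t)\cos v\,dv,\ \int_\phi^{\pi/2}(\varrho(v)-t)\sin v\,dv\Big),\qquad0\le\phi\le\pi/2 .
\end{equation}
The outer normal is $(\sin\phi,\cos\phi)$, and the curve for $E_t$ is obtained from that for $E_0$ by subtracting $t$ times this normal. Hence $E_0=E_t+B(0,t)$.

Let $O=\mathring E_0\cap\{y>0\}$. Then $\{d_{O^c}>t\}=\mathring E_t\cap\{y>t\}$. The derivative of $\tau(\phi)(1+\cos\phi)$ is $-\varrho(\phi)\sin\phi$, and $\tau(\pi/2)=0$. For $\phi\ge\phi_0$, the second coordinate in \eqref{curve} is therefore $\tau(\phi)(1+\cos\phi)-t\cos\phi$. It equals $t$ at $\phi=\phi(t)$. Adding the arc and its chord, we find that $\{d_{O^c}>t\}$ has perimeter
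$$
p(t)=2\int_0^{\phi(t)}(\varrho(v)-t)(1+\cos v)\,dv .
$$
The function $p$ is Lipschitz, and $A_O'=-p$ by the coarea formula. Almost everywhere, $(\varrho(\phi(t))-t)\phi'(t)=-\cot(\phi(t)/2)$. Writing $\phi=\phi(t)$, we conclude that
$$
A_O''(t)=2(\phi+\sin\phi)+2(1+\cos\phi)\cot(\phi/2)=\Psi(\phi)=\Psi(\pi/2)+g(t).
$$

\textit{Step 2: an arbitrary $w_0$.} For the opposite sign we use two overlapping discs, an example of non-polynomial volume also studied in \cite{cho26}. Let
$$
O_*=(-9,9)^2\setminus\big(B((1,0),2)\cup B((-1,0),2)\big).
$$
With $r=2+t$,
\begin{gather*}
A_{O_*}(t)=(18-2t)^2-2\pi r^2+2r^2\arccos(1/r)-2\sqrt{r^2-1},\\
A_{O_*}'''(t)=-\frac4{r(r^2-1)^{3/2}}<0 .
\end{gather*}
Choose integers $m$ and $k$, depending only on $\Lambda$, so that $f=w_0-mA_{O_*}$ satisfies $1\le f'''\le k/2$ almost everywhere. Apply Step 1 to $g=(f''-f''(0))/k$. Then $kA_O+mA_{O_*}-w_0\in\Pi_2$. So $k$ copies of $O$ and $m$ copies of $O_*$ realize $w_0$.

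If $w_0$ varies continuously in $C^3$, then $\phi(\cdot)$ varies continuously in $C^1$, and $\varrho$ in $L^1$. By \eqref{curve}, $O$ varies continuously too.

\textit{Step 3: the terms $c_i(t-s_i)_+^2$.} Modulo $\Pi_2$, such a term equals $-c_i(s-t)_+^2$, where $s=s_i$. An open rhombus with inradius $s$ and angle $\zeta\le\pi/2$ has $A(t)=(4/\sin\zeta)(s-t)_+^2$. The truncated square $\{(x,y)\in(0,9)^2:x+y>(2-\sqrt2)s\}$ has
$$
A(t)=(9-2t)^2-(3-2\sqrt2)(s-t)_+^2 .
$$
Fix an integer $l$ with $l(3-2\sqrt2)\ge4+\Lambda$. The term is realized by $l$ truncated squares and one rhombus with $4/\sin\zeta=l(3-2\sqrt2)-c_i$.

\textit{Step 4: dimension $d$.} Let $\lambda(t)=(4-2t)^{2-d}$. The function $(t-s)_+^2(\lambda(t)-\lambda(s))$ has a Lipschitz second derivative, with bounds uniform in $s$. Hence $\lambda w\in\mathcal W(\Lambda')$ for some $\Lambda'=\Lambda'(d,\Lambda)$. Realize $\lambda w$ modulo $\Pi_2$ by Steps 1 to 3, and replace each planar set $O$ by $O\times(0,4)^{d-2}$. This multiplies $A_O$ by $(4-2t)^{d-2}$, so the products realize $w$ modulo $\Pi_d$.

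The number of sets and a bound on their size depend only on $d$ and $\Lambda$. For $w\in\mathcal W_0(\Lambda)\cap C^3$, take $c_i=0$ and $s_i=1$; then only the set from Step 1 depends on $w$, and it does so continuously. Finally, the complement of each product is a union of closed balls of radius $2$. Each point of such a ball is the vertex of a sector of radius $1$ and half-angle $\pi/4$ inside the ball, with axis through the centre. So the products are cavities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spike}]
The cavities are cylinders with a conical spike on the floor, whose tip is rounded at scale $\eps$. As before, write $z=(x,y)\in\R\times\R^{d-1}$ and $\Gamma=\{x\le-|y|\}$. For $0\le\eps\le1/20$, put $o_\eps=(1/5-\sqrt2\eps)e_1$ and $\Gamma_\eps=B(o_\eps+\Gamma,\eps)$. Define
$$
G_\eps=\{0<x<4,\ |y|<8/5\}\setminus\Gamma_\eps,\qquad G'_\eps=\{0<x<4,\ |y|<4\}\setminus\Gamma_\eps .
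$$
Their complements are unions of closed half-spaces and translates of $\Gamma$, so they are cavities. Also $o_\eps\in\Gamma_\eps\subset\Gamma_0$ and $\Gamma_0\setminus\Gamma_\eps\subset B(o_\eps,\sqrt2\eps)$. This proves (a).

(b) We have $B(\Gamma_\eps,t)=\{x\le t+f_\eps(t,|y|)\}$, where
$$
f_\eps(t,v)=\begin{cases}
\frac15-\sqrt2\eps-t+\sqrt{(t+\eps)^2-v^2},&0\le v\le(t+\eps)/\sqrt2,\\[2pt]
\frac15+(\sqrt2-1)t-v,&v\ge(t+\eps)/\sqrt2 .
\end{cases}
$$
Put
$$
U_\eps(t)=\int_{\R^{d-1}}f_\eps(t,|y|)_+\,dy,\qquad W_\eps(t)=\int_{|y|\ge8/5-t}f_\eps(t,|y|)_+\,dy .
$$
For the cavity of radius $b\in\{8/5,4\}$, the points at distance more than $t$ from the complement form the set $\{t<x<4-t,\ |y|<b-t\}\setminus B(\Gamma_\eps,t)$. The set $B(\Gamma_\eps,t)\cap\{x>t\}$ has volume $U_\eps(t)$ and lies in $\{x<4-t,\ |y|<1\}$. The volume removed from the cylinder is therefore $U_\eps(t)$ when $b=4$, and $U_\eps(t)-W_\eps(t)$ when $b=8/5$. The cylinder has volume $\omega_{d-1}(4-2t)(b-t)^{d-1}$, which belongs to $\Pi_d$.

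(c) Let $\Phi(a)=\mu(B(\Gamma,1)\cap\{x>a\})$. Then $\Phi'=-\omega_{d-1}\chi^{d-1}$, where
$$
\chi(a)=\sqrt2-a\quad\text{for }a\le1/\sqrt2,\qquad\chi(a)=\sqrt{1-a^2}\quad\text{for }1/\sqrt2\le a<1 .
$$
The two expressions have the same value and slope at $1/\sqrt2$. Hence $\Phi''$ is locally Lipschitz on $(-\infty,1)$, and $\Phi$ is a polynomial of degree $d$ on $(-\infty,1/\sqrt2]$. By scaling, for $t+\eps>0$,
$$
U_\eps(t)=(t+\eps)^d\,\Phi\Big(\frac{t-1/5+\sqrt2\eps}{t+\eps}\Big).
$$
For $t\le1/2$ the argument of $\Phi$ is at most $1/\sqrt2$, so there $U_\eps$ is a polynomial with bounded coefficients. For $1/4\le t\le3/2$ the argument lies in $[0,9/10]$ and has bounded derivatives up to order three. Hence $U_\eps\in\mathcal W_0(C)$.

The function $f_0$ is non-decreasing in $t$ and decreasing in $v$, and $f_0(1,3/5)=0$. Since $f_\eps\le f_0$, it follows that $W_\eps=0$ on $[0,1]$. For $1\le t\le3/2$, the zero of $f_0(t,\cdot)$ is $v(t)=\sqrt{2t/5-1/25}<t/\sqrt2$, and
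$$
W_0(t)=(d-1)\omega_{d-1}\int_{8/5-t}^{v(t)}\Big(\frac15-t+\sqrt{t^2-v^2}\Big)v^{d-2}\,dv .
$$
This is smooth on $[1,3/2]$, and it vanishes at $t=1$ together with its first derivative. Taking $c_1=W_0''(1+)/2$ completes (c).

(d) It remains to prove the lower bound. Near $(t,v,\eps)=(1,3/5,0)$ the first formula for $f_\eps$ applies. At that point,
$$
f=0,\qquad\partial_tf=\tfrac14,\qquad\partial_vf=-\tfrac34,\qquad\partial_\eps f=\tfrac54-\sqrt2<0 .
$$
Let $s$ and $\eps$ be small, $t=1+s$, and $3/5-s\le v\le3/5-s/2$. Then $f_0\ge cs$ and $f_0-f_\eps\ge c\eps$, so
$$
(f_0)_+-(f_\eps)_+=\min(f_0,f_0-f_\eps)\ge c\min(s,\eps).
$$
The corresponding set of points $y$ lies in $\{|y|\ge8/5-t\}$ and has measure at least $cs$. Elsewhere $(f_0)_+\ge(f_\eps)_+$. Integrating gives $(W_0-W_\eps)(1+s)\ge cs\min(s,\eps)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{abl23} E. Aamari, C. Berenfeld and C. Levrard. Optimal reach estimation and metric learning. \emph{Ann. Statist.} 51 (2023). arXiv:2207.06074.

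\bibitem{aam19} E. Aamari, J. Kim, F. Chazal, B. Michel, A. Rinaldo and L. Wasserman. Estimating the reach of a manifold. \emph{Electron. J. Stat.} 13 (2019). arXiv:1705.04565.

\bibitem{ber22} C. Berenfeld, J. Harvey, M. Hoffmann and K. Shankar. Estimating the reach of a manifold via its convexity defect function. \emph{Discrete Comput. Geom.} 67 (2022). arXiv:2001.08006.

\bibitem{berr} J. R. Berrendero, A. Cholaquidis, A. Cuevas and R. Fraiman. A geometrically motivated parametric model in manifold estimation. \emph{Statistics} 48 (2014). arXiv:1411.3145.

\bibitem{ccsm10} F. Chazal, D. Cohen-Steiner and Q. M\'erigot. Boundary measures for geometric inference. \emph{Found. Comput. Math.} 10 (2010), 221--240.

\bibitem{cho26} A. Cholaquidis. Conic reach and polynomial parallel volume in the plane (also titled \emph{Curved reentrant corners and polynomial parallel volume}). arXiv:2607.24487 (2026).

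\bibitem{ccm} A. Cholaquidis, A. Cuevas and L. Moreno. On the notion of polynomial reach: a statistical application. arXiv:2307.00373 (2023).

\bibitem{cfm23} A. Cholaquidis, R. Fraiman and L. Moreno. Universally consistent estimation of the reach. \emph{J. Statist. Plann. Inference} 225 (2023), 110--120.

\bibitem{cs89} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{csc} D. Cohen-Steiner and A. Commaret. Persistent intrinsic volumes. arXiv:2407.14469 (2024).

\bibitem{clr} G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44 (2000), 884--888.

\bibitem{cuepat18} A. Cuevas and B. Pateiro-L\'opez. Polynomial volume estimation and its applications. \emph{J. Statist. Plann. Inference} 196 (2018), 174--184.

\bibitem{cue04} A. Cuevas and A. Rodr\'iguez-Casal. On boundary estimation. \emph{Adv. in Appl. Probab.} 36 (2004), 340--354.

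\bibitem{dev83} L. Devroye. On arbitrarily slow rates of global convergence in density estimation. \emph{Z. Wahrsch. Verw. Gebiete} 62 (1983), 475--483.

\bibitem{don88} D. L. Donoho. One-sided inference about functionals of a density. \emph{Ann. Statist.} 16 (1988), 1390--1420.

\bibitem{fed59} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.

\bibitem{kne51} M. Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.} 5 (1951), 241--251.

\bibitem{rw10} J. Rataj and S. Winter. On volume and surface area of parallel sets. \emph{Indiana Univ. Math. J.} 59 (2010). arXiv:0905.3279.

\bibitem{st76} L. L. Stach\'o. On the volume function of parallel sets. \emph{Acta Sci. Math. (Szeged)} 38 (1976), 365--374.

\end{thebibliography}

\end{document}
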